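# Retrieval of non-Hermitian left eigenvectors from intensity spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

Left eigenvectors (LEVs) govern how a non-Hermitian system responds to a source, and they can now be read from its Green's function. The existing protocols, however, rely on the phase of the steady-state response. In this study, we show that this phase need not be measured. For a stable $N$-site system, the pole coefficients that one resonance contributes to the intensity spectra obey a linear system whose solution is the entrywise reciprocal of the LEV. The same coefficients give the entire Hamiltonian in closed form. The formulas are exact for overlapping resonances and at exceptional points, and the detectors need no calibration. They require one mode without nodes, which almost every strongly connected lattice has. For passive lattices, driving one site at a time suffices, up to unobservable site phases. We also prove that exactly $N+1$ intensity spectra are needed to determine a generic stable Hamiltonian, and that one fixed detector attains this number with $2N^2+1$ readings.

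## 1. Introduction

A non-Hermitian Hamiltonian $H$ has distinct right eigenvectors (REVs) and left eigenvectors (LEVs),

$$H|\psi_n^R\rangle=\omega_n|\psi_n^R\rangle,\qquad \langle\psi_n^L|H=\omega_n\langle\psi_n^L|. \tag{1}$$

Both enter the non-Hermitian Berry phase, the description of exceptional points (EPs), and the response of lattices with a skin effect [1–3]. Wang and Ma retrieved LEVs in acoustic systems by fixing a probe, moving the source, and recording the complex response at a resonance, with a fit when resonances overlap [4]. Zhong *et al.* measured all $N^2$ complex entries of the Green's function and diagonalized it [5], an approach since applied to other lattices [6,7]. Both methods need phase-resolved detection, as does the earlier tomography of photonic lattices in Ref. [8].

Many detectors record only intensity. An intensity spectrum does not tell a zero of the response from its complex conjugate [9], so phases are usually restored by a dominant reference wave [10], by phase-scanned pairs of inputs [11], or by numerical optimization over many input patterns [12]. Intensity spectra have also been used to infer moduli of Hermitian eigenvectors [13] and to learn the parameters of resonator chains [14]. Phaseless time samples can identify the spectrum of an operator whose eigenvectors are known [15]. To our knowledge, no exact formula has been given for the LEVs of an unknown non-Hermitian lattice in terms of its site-to-site intensity spectra, and the number of spectra needed is not known.

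In this work, we obtain both. We start from the pole expansion of a power spectrum, a standard tool of modal analysis [16]. The new step is to invert the *matrix* of pole coefficients of a single resonance. We then apply the results to the two models of Ref. [4]. The work is analytical, and no experiment or simulation is reported.

## 2. Eigenvectors and non-Hermitian intensity spectra

### 2.1 The LEV and the Hamiltonian from one resonance

We take an $N\times N$ Hamiltonian that is *stable*, $\operatorname{Im}\omega_n<0$ for all $n$, so that a steady state exists. Its Green's function is

$$G(z)=(z-H)^{-1}=\frac{\operatorname{adj}(z-H)}{\chi(z)},\qquad \chi(z)=\det(z-H).$$

A star denotes entrywise complex conjugation, and $\tilde f(z)=f(z^*)^*$. A frequency-independent source $|S\rangle$ and probe $\langle P|$ give the response $A(\omega)=\langle P|G(\omega)|S\rangle$. We record only $I(\omega)=|A(\omega)|^2$ at real $\omega$. This is the restriction to the real axis of the rational function

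$$I(z)=A(z)\tilde A(z). \tag{2}$$

Finitely many readings determine this function. Write $I=q_0/d_0$ with $\deg q_0\le2N-2$ and $\deg d_0=2N$. Take any nonzero pair $(q,d)$ with these degree bounds that solves the linear equations $q(\omega)=I(\omega)d(\omega)$ at $4N-1$ distinct real frequencies. Then $qd_0-q_0d$ has more zeros than its degree allows, so $q/d=I$.

Now let $\omega_n$ be an eigenvalue with a single Jordan block, of size $m$. This covers an ordinary mode ($m=1$) and an EP of order $m$. Write

$$|\psi_n^R\rangle=(r_1,\dots,r_N)^T,\qquad \langle\psi_n^L|=(l_1,\dots,l_N).$$

Since $\omega_n-H$ has rank $N-1$, its adjugate is a nonzero multiple of $|\psi_n^R\rangle\langle\psi_n^L|$. We can therefore scale the REV so that

$$\lim_{z\to\omega_n}(z-\omega_n)^mG(z)=|\psi_n^R\rangle\langle\psi_n^L|. \tag{3}$$

We call the mode *nodeless* if it has a single Jordan block and no $r_j$ or $l_j$ vanishes.

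Drive each site $j$ in turn, and then drive all sites together with $\mathbf 1=(1,\dots,1)^T$. Use $N$ probes $\langle P_i|$, the rows of an invertible matrix $P$. Call the resulting spectra $I_{ij}$ and $I_{i0}$, and define their *line coefficients*

$$C_{ij}=\lim_{z\to\omega_n}(z-\omega_n)^mI_{ij}(z),\qquad c_i=\lim_{z\to\omega_n}(z-\omega_n)^mI_{i0}(z). \tag{4}$$

For $m=1$, the imaginary and real parts of a line coefficient are the weights of the Lorentzian and dispersive parts of the line.

By stability, the second factor in Eq. (2) has no pole in the lower half-plane. In particular,

$$K=\omega_n-H^*$$

is invertible and $\tilde G(\omega_n)=K^{-1}$. Let $D_v$ denote the diagonal matrix with entries $v_j$, and put $p_i=\langle P_i|\psi_n^R\rangle$. Equations (2)–(4) give

$$C=D_p\,P^*K^{-1}D_l,\qquad c=\Big(\sum_j l_j\Big)D_p\,P^*K^{-1}\mathbf 1. \tag{5}$$

Although the pole of $G$ has rank one, $C$ has full rank whenever no $p_i$ or $l_j$ vanishes. The tails of the other modes interfere with the resonance, and this interference stores the phases.

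Suppose also that $\sum_jl_j\ne0$, and normalize this sum to 1. With $W=C^{-1}$, all unknown factors on the left of Eq. (5) cancel, leaving $Wc=D_l^{-1}\mathbf 1$. Hence

$$\boxed{\;l_j=\frac1{(Wc)_j}\;} \tag{6}$$

Next let the probes sit on the sites, $\langle P_i|=g_i\langle i|$, with unknown nonzero gains $g_i$. With $u_i=|g_i|^2r_i$, Eq. (5) becomes

$$C=D_uK^{-1}D_l,\qquad W_{jk}=\frac{K_{jk}}{l_ju_k}. \tag{7}$$

The conjugate of Eq. (1) says that $\sum_jl_j^*K_{jk}=(\omega_n-\omega_n^*)l_k^*$. Therefore

$$\sum_j|l_j|^2W_{jk}=\frac{(\omega_n-\omega_n^*)\,l_k^*}{u_k}\neq0.$$

This determines $u_k$. Substituting into $K_{jk}=l_jW_{jk}u_k$ gives

$$\boxed{\;H_{jk}^*=\omega_n\delta_{jk}-(\omega_n-\omega_n^*)\,\frac{l_j\,W_{jk}\,l_k^*}{\sum_s|l_s|^2\,W_{sk}}\;} \tag{8}$$

We have proved the following.

**Result 1.** *Let $H$ be stable, and let $\omega_n$ have a single Jordan block, with all $l_j\neq0$ and $\sum_jl_j\ne0$.*

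*(a) For any $N$ linearly independent probes, known or unknown, that each overlap the REV, Eq. (6) gives the complex LEV exactly.*

*(b) If the mode is nodeless and the probes sit on the sites, with unknown gains, Eq. (8) gives $H$ exactly. It thus gives every LEV, REV and Jordan chain of the system.*

If $\sum_jl_j=0$, then $c=0$, and reversing the polarity of any one source repairs this. If the sources have unequal complex strengths $\sigma_j$, the formulas return $D_\sigma^{-1}HD_\sigma$, whose LEV has entries $\sigma_jl_j$. Moving-source measurements with phase detection have the same dependence.

### 2.2 Range of validity and errors

Nodeless modes are the rule. Fix a strongly connected directed graph of hoppings, and let the hoppings and on-site terms be arbitrary complex numbers. Put

$$Q(z)=\prod_{i,j}\operatorname{adj}(z-H)_{ij}.$$

A mode is nodeless exactly when $Q(\omega_n)\ne0$. So all modes fail exactly when $Q(H)$ is nilpotent, that is, when $Q(H)^N=0$. This is a polynomial condition on the entries of $H$. The adjacency matrix of the graph violates it, because by the Perron–Frobenius theorem it has a simple eigenvalue with positive LEV and REV [17]. The exceptions therefore have measure zero.

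Nodes can also be removed by a change of basis. Using the columns of a matrix $V$ as sources and the rows of $V^{-1}$ as probes replaces $H$ by $V^{-1}HV$. For almost every $V$, any mode with a single Jordan block then meets all the conditions of Result 1.

To assess errors, use site probes and suppose every line coefficient has relative error at most $\varepsilon$. The perturbed data are

$$D_u(K^{-1}+E)D_l\quad\text{and}\quad D_u(K^{-1}\mathbf 1+e),\qquad \|E\|_\infty,\|e\|_\infty\le\varepsilon\|K^{-1}\|_\infty .$$

Write the perturbed solution of the linear system as $(1+\eta_j)/l_j$. Then $(1+KE)\eta=K(e-E\mathbf 1)$. For $\varepsilon\kappa<1$ it follows that

$$\max_j|\eta_j|\le\frac{2\varepsilon\kappa}{1-\varepsilon\kappa},\qquad \kappa=\|K\|_\infty\|K^{-1}\|_\infty. \tag{9}$$

Call $H$ *passive* if $(H-H^\dagger)/2i\le-\gamma$ for some $\gamma>0$. In that case $\operatorname{Im}(y^\dagger Ky)\le-2\gamma$ for every unit vector $y$, so $\kappa\le\sqrt N\|K\|_\infty/2\gamma$. This bound involves neither the level spacing nor the localization of the eigenvectors.

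The level spacing does matter when the line coefficients are extracted. For simple, known poles, put $B(z)=\prod_{k\ne n}(z-\omega_k)/(z-\omega_k^*)$. Closing the contour in the lower half-plane gives

$$C_{ij}=\frac{i}{2\pi}\int_{-\infty}^{\infty}I_{ij}(\omega)\,\frac{B(\omega)}{B(\omega_n)}\,\frac{\omega_n-\omega_n^*}{\omega-\omega_n^*}\,d\omega .$$

Since $|B|=1$ on the real axis, the Cauchy–Schwarz inequality shows that noise $\delta I$ changes $C_{ij}$ by at most

$$\sqrt{|\operatorname{Im}\omega_n|/\pi}\;\frac{\|\delta I\|_{L^2}}{|B(\omega_n)|}.$$

Strong overlap thus introduces no bias, but it calls for a high signal-to-noise ratio. These bounds do not cover errors in the fitted poles.

### 2.3 Driving one site at a time

The combined drive requires mutually coherent sources. We now omit it and keep only the spectra $I_{ij}=|g_i|^2|G_{ij}|^2$. These are unchanged by $H\to UHU^{-1}$ for diagonal unitary $U$, so $H$ can at best be found up to site phases.

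Call a stable $H$ *locally minimum-phase* if no $G_{kk}(z)$ vanishes for $\operatorname{Im}z>0$. Passive systems have this property. Indeed, with $y=G(z)|k\rangle$,

$$\operatorname{Im}G_{kk}(z)=-\operatorname{Im}z\,\|y\|^2+y^\dagger\frac{H-H^\dagger}{2i}\,y<0 .$$

A diagonal similarity leaves every $G_{kk}$ unchanged, so systems diagonally similar to passive ones have it too.

For such systems, $I_{kk}$ determines $G_{kk}$ by ordinary spectral factorization. The function $G_{kk}$ takes the zeros and poles of $I_{kk}$ in the open lower half-plane, and each real zero with half its multiplicity. The condition $zG_{kk}\to1$ at infinity fixes the constant. We therefore know

$$(K^{-1})_{kk}=G_{kk}(\omega_n^*)^*\neq0 .$$

For a nodeless mode, Eq. (7) now gives $t_k:=C_{kk}/(K^{-1})_{kk}=u_kl_k$, and hence $WD_t=D_l^{-1}KD_l$. We can thus compute

$$X:=(\omega_n-WD_t)^*=D_{l^*}^{-1}HD_{l^*}. \tag{10}$$

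The LEV of $X$ at $\omega_n$ has entries $|l_j|^2$, which yields the moduli $|l_j|$ up to a common factor. Finally,

$$D_{|l|}\,X\,D_{|l|}^{-1}=UHU^{-1},\qquad U=\operatorname{diag}(l_j/|l_j|). \tag{11}$$

It remains to exclude a competitor whose modes are not assumed nodeless. Let $H'$ be locally minimum-phase and produce the same spectra, possibly with other gains. Then $G'_{kk}=G_{kk}$ for all $k$. Since $\operatorname{tr}G=d\ln\chi/dz$, the two matrices have the same characteristic polynomial, so $\omega_n$ has algebraic multiplicity $m$ in $H'$. Every $G'_{kk}$ has a pole of order $m$ there. This forces a single Jordan block, with $r'_kl'_k=r_kl_k\neq0$. Equations (10) and (11) therefore apply to $H'$ and return the same matrix.

**Result 2.** *Let $H$ be locally minimum-phase, for example passive, and let it have one nodeless mode. Within the locally minimum-phase class, its $N^2$ site-to-site intensity spectra determine $H$ up to site phases, through Eqs. (10) and (11). The detector gains may be unknown.*

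Every flux, and every complex product $l_jr_j$ of every mode, is thus recovered without two sources ever being on together. The hypothesis on the mode cannot simply be dropped, as two examples show.

*Degenerate modes.* Let $T$ be the $4\times4$ Hermitian matrix with zero diagonal, $T_{12}=T_{13}=T_{14}=T_{23}=T_{34}=i$ and $T_{24}=-i$. Then $T^2=3$. The passive systems $H^\pm=-i\pm T$ have

$$G^\pm(\omega)=\frac{\omega+i\pm T}{(\omega+i)^2-3},$$

and hence identical intensity spectra. Yet the invariant $H_{12}H_{23}H_{31}$ equals $\pm i$.

*Simple modes, all with nodes.* Take five sites with on-site terms $-4i,-i,-2i,-3i,-5i$. Let the only hoppings be $H_{21}=H_{31}=H_{41}=1$ and

$$(H_{52},H_{53},H_{54})=\left(\tfrac12\mp i,\;-4\pm2i,\;\tfrac92\mp i\right).$$

Then $G_{51}=(\omega^2\pm2i)/\prod_{k=1}^5(\omega+ki)$, and every other entry involves at most one path. Both signs give the same spectra, but the invariant $H_{52}H_{21}/(H_{53}H_{31})$ takes two different values.

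### 2.4 The minimum number of spectra

We now allow arbitrary known sources and probes and ask how few spectra determine $H$. Take $N\geq2$. For any probe–source pair, $A=a/\chi$ with

$$a(z)=\langle P|\operatorname{adj}(z-H)|S\rangle=\langle P|S\rangle z^{N-1}+\cdots. \tag{12}$$

The coefficient of $z^{N-1}$ does not depend on $H$.

*Sufficiency.* Fix one probe on site 1, and assume that no REV vanishes there. The map $|S\rangle\mapsto a$ is then a bijection onto the polynomials of degree below $N$. To see this, note that its kernel consists of the vectors with $\langle1|H^k|S\rangle=0$ for all $k$. This subspace is invariant under $H$, so if it were nonzero it would contain an REV vanishing on site 1. By the Cayley–Hamilton theorem, it also follows that the matrix $O$ with rows $\langle1|H^k$, $0\le k<N$, is invertible.

Choose a basis of sources $|S_1\rangle,\dots,|S_N\rangle$ with all $\langle1|S_j\rangle\ne0$, such that $a_1$ vanishes at no $\omega_n$ or $\omega_n^*$. Almost every choice qualifies. Read the first spectrum at $4N-2$ distinct real frequencies, and each of the others at $2N-2$. Suppose a stable $H'$, with polynomials $a'_j$ and $\chi'$, reproduces these readings.

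The polynomial $a_1\tilde a_1\chi'\tilde\chi'-a_1'\tilde a_1'\chi\tilde\chi$ has degree at most $4N-3$, because its leading terms cancel. It has $4N-2$ zeros, so it vanishes identically. Since $a_1\tilde a_1$ is coprime to $\chi\tilde\chi$, we get $\chi'\tilde\chi'=\chi\tilde\chi$. Stability then gives $\chi'=\chi$, and hence $a_1'\tilde a_1'=a_1\tilde a_1$.

For $j\geq2$, the polynomial $a_j'\tilde a_j'-a_j\tilde a_j$ has degree at most $2N-3$ and has $2N-2$ zeros, so it vanishes too. Each root of each $a_j'$ is therefore a root of $a_j$ or its conjugate. The leading coefficients are fixed and nonzero, so only finitely many lists $(a_1',\dots,a_N')$ are possible.

Take one more reading, with source $\sum_j\tau_j|S_j\rangle$ at a real frequency $\omega$. A candidate list survives only if

$$\Big|\sum_j\tau_ja_j'(\omega)\Big|^2=\Big|\sum_j\tau_ja_j(\omega)\Big|^2. \tag{13}$$

Suppose this holds identically in $\tau\in\mathbb C^N$ and $\omega$. Then $a_j'\tilde a_k'=a_j\tilde a_k$ for all $j,k$, so $a'_j=fa_j$ with a single rational function $f$. Some combination of the $a_j$ equals 1, so $f$ is a polynomial. Equation (12) then forces $f=1$.

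For every wrong list, Eq. (13) is thus a nontrivial real polynomial equation, and almost every $(\tau,\omega)$ rejects all wrong lists at once. We conclude that $\langle1|G'(z)=\langle1|G(z)$. Expanding in $1/z$ gives $OH'=OH$, so $H'=H$. The number of readings used is

$$(4N-2)+(N-1)(2N-2)+1=2N^2+1 .$$

*Necessity.* Fix any $N$ probe–source pairs. The $N$ free coefficients of $\chi$ and the $N-1$ free coefficients of each $a_k$ define a polynomial map $F:\mathbb C^{N^2}\to\mathbb C^{N^2}$. All $N$ spectra depend on $H$ only through $F(H)$.

If the Jacobian determinant of $F$ vanishes identically, its rank is constant and below $N^2$ outside a null set. By the constant-rank theorem, almost every $H$ then lies on a positive-dimensional fibre of $F$.

Otherwise $F$ is a local diffeomorphism outside a null set, so preimages of null sets are null. Its image is Zariski dense, and so contains the complement of a proper algebraic set $Z$ by Chevalley's theorem [18]. Choose $\theta$ with $e^{i\theta}\langle P_1|S_1\rangle^*=\langle P_1|S_1\rangle$. Let $J$ replace $a_1$ by $e^{i\theta}\tilde a_1$ and leave the other polynomials unchanged. This real-linear involution preserves all the intensities, and its fixed points form a null set because $N\ge2$. For almost every $H$, the point $JF(H)$ lies outside $Z$ and differs from $F(H)$. It therefore equals $F(H')$ for some $H'\neq H$.

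In both cases there is an $H'\ne H$ with the same spectra and the same $\chi$, so $H'$ is stable if $H$ is. Almost every $H$ has simple eigenvalues. Since eigenvalues and LEVs together then determine the matrix, at least one LEV of $H'$ differs from that of $H$.

Lastly, fewer than $2N^2$ readings define a rational map from $\mathbb R^{2N^2}$ to a space of lower dimension. By the constant-rank theorem, its fibre through almost every $H$ has positive dimension.

**Result 3.** *Let $N\ge2$.*

*(a) Let $H$ be stable, with no REV vanishing on site 1. For almost every choice of $N+1$ sources and of the last frequency, $2N^2+1$ intensity readings on site 1 distinguish $H$ from every other stable Hamiltonian.*

*(b) For any fixed set of at most $N$ probe–source pairs, almost every stable $H$ has the same spectra as a stable Hamiltonian with different LEVs. Any fixed set of fewer than $2N^2$ readings also fails to determine almost every stable $H$.*

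The hypothesis in (a) fails only where $\det O=0$, a null set. By Fubini's theorem, almost every such design determines almost every stable $H$. The minimum number of spectra is therefore exactly $N+1$, and the number of readings is within one of the minimum. A phase-resolved Green's matrix at one frequency contains $2N^2$ real numbers, so giving up all phases costs at most one additional number.

Unlike Results 1 and 2, part (a) is a uniqueness statement and does not supply an efficient algorithm. Part (b) assumes no prior knowledge beyond stability.

## 3. Retrieval of the LEVs in two models

### 3.1 A two-level system at and around its EPs

The two-level model of Ref. [4] is

$$H_1=\omega_0+i\gamma_0+\begin{pmatrix}i\gamma_1&\phi_x\\ \phi_x+\gamma_2&\phi_y\end{pmatrix}. \tag{14}$$

An eigenvector can have a node only if a hopping vanishes. Its modes are therefore nodeless whenever $\phi_x(\phi_x+\gamma_2)\ne0$. This includes both EPs, where the product equals $\gamma_1^2/4$.

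By Result 1, six intensity spectra give $H_1$ in the laboratory basis at each such point, provided it is stable. Isolated crossings of the lines $\phi_x=0$ and $\phi_x=-\gamma_2$ are filled in by continuity. The LEVs and REVs along a parameter loop, and hence its Berry phase, follow without phase detection.

As an exact illustration at an EP, measure frequency from $\omega_0$ and take

$$H_1=\begin{pmatrix}-3i&2\\ 1/2&-i\end{pmatrix},\qquad \chi(z)=(z+2i)^2.$$

With unit gains, the spectra are

$$(I_{ij})=\frac{1}{(\omega^2+4)^2}\begin{pmatrix}\omega^2+1&4\\ 1/4&\omega^2+9\end{pmatrix},\qquad 
(I_{i0})=\frac{1}{(\omega^2+4)^2}\begin{pmatrix}(\omega+2)^2+1\\ (\omega+\frac12)^2+9\end{pmatrix}.$$

Evaluating the numerators at $\omega_n=-2i$ gives, up to a common factor that cancels,

$$C=\begin{pmatrix}-3&4\\ 1/4&5\end{pmatrix},\qquad c=\begin{pmatrix}1-8i\\ 21/4-2i\end{pmatrix},\qquad C^{-1}c=\begin{pmatrix}1+2i\\ 1-i/2\end{pmatrix}.$$

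Equation (6) yields $\langle\psi^L|=(1-2i,\;4+2i)/5\propto(1,\,2i)$, which satisfies $\langle\psi^L|H_1=-2i\langle\psi^L|$. Equation (8) gives

$$K=\begin{pmatrix}-5i&-2\\ -1/2&-3i\end{pmatrix},$$

which is indeed $-2i-H_1^*$. For comparison, reading the first row of the complex $G$ at $\omega=\operatorname{Re}\omega_n$, without a fit, gives $(1,-2i)$, with the wrong relative sign.

### 3.2 The extended topological mode

The second model of Ref. [4] is a Su–Schrieffer–Heeger chain with $M$ sites on sublattice A and $M-1$ on sublattice B. We take a uniform on-site term $\omega_c=\omega_0+i\gamma_0$ with $\gamma_0<0$. The intracell hoppings $v$ and $v+\delta$ and the intercell hopping $w$ are all negative, with $|v|<|w|$. The topological mode at $\omega_c$ lives on sublattice A, where

$$l_j\propto(-v/w)^j,\qquad r_j\propto\big(-(v+\delta)/w\big)^j. \tag{15}$$

At $\delta=w-v$ its REV is extended while its LEV stays localized.

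The chain is diagonally similar to a real symmetric chain with uniform loss, so it is stable and locally minimum-phase. The matrix $\omega_c-H$ is nonnegative and irreducible. By the Perron–Frobenius theorem, the lowest-frequency mode is therefore simple, with positive LEV and REV, for every $M$. Result 1 applied to this one line returns the whole chain, including both vectors in Eq. (15).

Result 2 does the same from single-site drives. Its gauge, in which the band-edge LEV is positive, is the one with negative hoppings, so the alternating signs in Eq. (15) are recovered. Result 3 applies with a probe at either end, because no eigenvector of a chain with nonzero hoppings vanishes on an end site.

The topological line can also be used directly, despite its nodes. Drive and probe only sublattice A. Equation (5) then holds with $K^{-1}$ replaced by its AA block. By Jacobi's identity for minors of an inverse [17],

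$$\det (K^{-1})_{AA}=\frac{\det K_{BB}}{\det K}=\frac{(2i\gamma_0)^{M-1}}{\det K}\neq0 .$$

Also $\sum_j(-v/w)^j\neq0$, since $0<|v/w|<1$. Equation (6) therefore returns the localized LEV exactly from $M\times M$ line coefficients and one combined drive.

## 4. Conclusion

We have shown that complex LEVs can be retrieved without measuring any response phase. One nodeless resonance gives its LEV and the full Hamiltonian in closed form, including at an EP and with uncalibrated detectors. In a passive lattice, single-site drives determine everything except the site phases. For a generic stable system, $N+1$ intensity spectra are necessary and sufficient.

The price is a frequency sweep over a band in which the $N$-mode model holds and the gains are constant. An experimental test and a full noise analysis that includes errors in the poles remain to be done, and we have not decided whether exactly $2N^2$ readings can suffice.
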